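\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Selling Information in Large Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells information to many privately informed buyers, each of whom then decides whether to produce, invest, or enter a market. The return to acting depends, possibly nonlinearly, on the state and on the share of buyers who act. We derive the revenue-maximizing mechanism in closed form, with no restriction on signals. The seller behaves as a monopolist who controls the market but has sold a fixed quantity forward, and she implements this outcome with a posted menu of binary alerts. We find that (i) control over her customers' actions would be worth nothing to her; (ii) in a competitive industry she creates no markup on average, but dampens the response of output to demand; (iii) in coordination games she can profit from selling pure noise; and (iv) in finite markets, a menu of the same form is exactly incentive compatible and asymptotically optimal, even against mechanisms that use rivals' reports and threaten non-buyers.
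\end{abstract}

\section{Introduction}

A demand forecast is worth less to a firm when its competitors hold it too. By deciding who learns what, a seller of forecasts therefore moves the market in which her product is used. She must do so without knowing her customers' costs or prior information, and without controlling what they do once informed.

\citet{BDHN24} formulate this problem as one of joint mechanism and information design. They ask what the optimal mechanism looks like, how it differs from the sale of a physical good, and how the seller's market power affects downstream competition. They answer these questions in a game with two simplifying features. First, each buyer has a dominant action in each state, so rivals affect his payoff but not his choice. Second, his type only rescales his payoff, so lying and then disobeying is no more profitable than lying alone. Neither feature is present in the basic models of competition, where a firm's best response depends on both its own cost and its rivals' output. They leave nonlinear externalities and coordination for future work.

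In this paper we solve the seller's problem without either feature, for large games with two actions. The class includes perfect competition with arbitrary demand, entry, congestion, and investment with complementarities. A buyer's type can be a cost, a value, or a private signal about the state.

\paragraph{Main Results}
Rank the buyers from the most to the least eager to act, and let $m(c,\theta)$ be the payoff from acting of the buyer with rank $c$, when the state is $\theta$ and exactly the buyers ranked before him act. Under a regularity condition on types, and with no shape restriction on how payoffs depend on rivals, Theorem~\ref{thm:main} shows that the optimal revenue per buyer is
\begin{equation}\label{eq:intro}
R^\star=\min_{\lambda\in[0,1]}\ \E\Big[\max_{c\in[0,1]}\,(c-\lambda)\,m(c,\theta)\Big].
\end{equation}
The inner maximum selects who acts in each state. Each buyer pays for an alert that tells him whether he is among them. For independent types that enter payoffs linearly, an ironed version of \eqref{eq:intro} holds without regularity whenever actions are strategic substitutes.

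A seller of licenses to act would earn the value of \eqref{eq:intro} at $\lambda=0$. The whole difference between information and a physical good is thus a single number, which plays the role of a forward position.

The main obstacle is obedience. Because the seller internalizes the buyers' effects on one another, she may want some of them to act at a loss and others to forgo a gain. A buyer can also lie about his type before disobeying. The solution rests on two observations. For cutoff rules, all these deviations reduce to a sign condition on the marginal buyer's payoff (Proposition~\ref{prop:ic}). Moreover, the choice $c=\lambda$ always earns zero in \eqref{eq:intro}, so any maximizer has $(c-\lambda)m\ge0$. Together with the optimality of $\lambda$, this inequality delivers the sign condition, whatever the externalities are.

The formula is exact for a continuum of buyers. Theorem~\ref{thm:finite} carries it to finite markets, including sparse networks of rivals, up to an error that vanishes as the market grows. We do not obtain the exact optimum for a fixed finite number of buyers. The game of \citet{BDHN24}, which they solve for every number of buyers, is not a special case of ours.

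\paragraph{Leading Example}
A forecaster knows the demand for a crop, and growers with privately known costs decide whether to plant it. In the optimal mechanism, each grower buys a recommendation to plant or not to plant. These recommendations are nested, and they cost most for growers whose decision is most in doubt. Too little is planted when demand is high and too much when it is low, while price equals marginal cost on average. With linear demand and supply, output responds to the forecast exactly half as much as it would under full disclosure, for every distribution of the state. The forecaster collects half of the social value of her information, and a quarter of that value is lost.

\paragraph{Related Literature}
Earlier solutions with interacting buyers restrict the signals or the buyers' private information. \citet{AP86} and \citet{BCT19} sell Gaussian signals to a continuum of buyers, and \citet{KPP18} study competitive firms that do not differ ex ante. \citet{BDH26} elicit private types in linear-quadratic games and optimize over Gaussian mechanisms. \citet{RO24} allows general experiments with two types of buyer. \citet{CV21} ask whether the problem is tractable when payoffs depend on other buyers' actions, and \citet{RJP23} study richer multi-buyer settings numerically, noting the lack of theory for private beliefs.

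Our upper bound builds on the single-buyer solutions of \citet{BBS18} and especially \citet{LSX21}. The latter sell threshold experiments for a binary decision, using a mixture of two virtual values, and our $\lambda$ is their mixing weight. With a single buyer the return to acting is exogenous. Here the seller chooses it, and our contribution is to show that the resulting problem has the solution \eqref{eq:intro} and that this solution is always obeyed. Related single-buyer results appear in \citet{ES07} and \citet{Y22}.

We also use the virtual values and ironing of \citet{M81}, in the quantile form of \citet{BR89}. Type-dependent outside options are studied by \citet{J00}, and a similar saddle point appears in the partnership problem of \citet{LW19}. The effect of forward positions on market power is the subject of \citet{AV93}. Our finite-market bound uses the idea that few agents can be pivotal, as in \citet{MP90} and \citet{AS00}.

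\section{Model}\label{sec:model}

One seller faces a unit mass of buyers. Section~\ref{sec:finite} treats finitely many buyers.

\paragraph{Notation} We write $y^+=\max\{y,0\}$, and $G_x$ for the partial derivative of a function $G$ with respect to $x$. All functions are taken to be measurable.

\paragraph{Downstream Game}
The state $\theta$ is drawn from a prior $\mu$ on a standard Borel space. Each buyer has a type $x\in(0,1)$. Given $\theta$, types are independent with density $\ell(x,\theta)>0$ and c.d.f.\ $L(x,\theta)$. We label types by their quantiles, so that $\int\ell(x,\theta)\,\mu(d\theta)=1$ for all $x$. The posterior of type $x$ is then $\ell(x,\theta)\mu(d\theta)$. Types are independent of the state when $\ell\equiv1$.

A buyer either acts or does not. Not acting pays zero.\footnote{With a continuum of buyers this is a normalization, since a payoff term that does not depend on one's own action cancels from every constraint. In Section~\ref{sec:finite} it is an assumption.} Acting pays $g(x,Q,\theta)$, where $Q\in[0,1]$ is the share of buyers who act. Preferences and beliefs enter only through the product
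\[
G(x,Q,\theta)=\ell(x,\theta)\,g(x,Q,\theta).
\]

\paragraph{Information Structures}
By the revelation principle \citep{M82}, the seller asks for reports and recommends actions. A mechanism consists of a random seed $z$ independent of $\theta$, a probability $a(r,\theta,z)$ with which a buyer who reports $r$ is told to act, and a fee $t(r)$. Recommendations are independent across buyers given $(\theta,z)$, and the seed can correlate them arbitrarily. When buyers are truthful and obedient,
\[
Q=\int_0^1a(x,\theta,z)\,\ell(x,\theta)\,dx,
\]
and revenue is $\int_0^1t(x)\,dx$. Fees depend only on the buyer's own report. This is without loss when $\ell\equiv1$. When types are informative, it rules out side bets on the state, as in \citet{BBS18}.

\paragraph{Timing}
\begin{enumerate}
\item The seller commits to a mechanism. She observes $\theta$, and buyers observe their types.
\item Each buyer either stays away, or makes a report, pays the fee and privately receives a recommendation.
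\item All buyers simultaneously decide whether to act.
\end{enumerate}

\paragraph{Payoffs}
We maintain two assumptions. The first says that lower types are more eager to act.

\begin{assumption}[Ordered Types]\label{ass:order}
The functions $G$ and $G_x$ are bounded, and for each $\theta$ they extend continuously to $(x,Q)\in[0,1]^2$. Moreover, $G_x\le0$.
\end{assumption}

\begin{assumption}[Regularity or Substitutes]\label{ass:reg}
One of the following holds.
\begin{enumerate}
\item[(R)] For $\lambda\in\{0,1\}$ and all $(Q,\theta)$, the ratio $[G+(x-\lambda)G_x]/\ell$ is nonincreasing in $x$.
\item[(S)] $\ell\equiv1$ and $G=\alpha(Q,\theta)+v(x)\beta(Q,\theta)$, where $v$ is continuously differentiable and strictly decreasing, $\beta\ge0$, and $G$ is nonincreasing in $Q$.
\end{enumerate}
\end{assumption}

Suppose $\ell\equiv1$ and $G=\alpha+v\beta$, where the value $v$ has c.d.f.\ $F$ and a positive continuous density $f$ on a compact interval. Then (R) holds if $v-(1-F)/f$ and $v+F/f$ are nondecreasing, for instance if $f$ is log-concave. It places no restriction on how $\alpha$ and $\beta$ vary with $Q$. Condition (S) requires substitutes but no regularity of $F$.

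\begin{example}[Competitive Industry]\label{ex:market}
Firm $x$ can produce one unit at cost $\kappa(x)$, so that the smooth, strictly increasing function $\kappa$ is the industry supply curve. Inverse demand is $P(Q,\theta)$, and $g=P(Q,\theta)-\kappa(x)$. Condition (S) holds whenever demand slopes down.
\end{example}

\begin{example}[Coordination]\label{ex:coord}
Adopting a technology pays $g=v(x)+\alpha(Q,\theta)$, where $\alpha$ may be increasing or non-monotone in $Q$. Condition (R) holds if values have a log-concave density as above.
\end{example}

\begin{example}[Private Signals]\label{ex:signals}
The state is $0$ or $1$ with equal probability, and entering a market pays $g=\theta-Q$. A buyer's type is his posterior probability that $\theta=0$, and it is uniformly distributed. Then $\ell(x,0)=2x$ and $\ell(x,1)=2(1-x)$. The ratio in (R) equals $-Q(2-\lambda/x)$ in state $0$ and $(1-Q)\big(2-\frac{1-\lambda}{1-x}\big)$ in state $1$. Both are nonincreasing in $x$.
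\end{example}

\section{Incentive Compatibility and Participation}\label{sec:ic}

\subsection{Definitions}

Let $A\in\{0,1\}$ be a buyer's recommendation. Let $\E^r$ denote expectation over $\theta\sim\mu$, the seed, and $A$, when he reports $r$. A single buyer does not affect $Q$. If type $x$ is truthful and obedient, his utility is
\[
U(x)=\E^x\big[A\,G(x,Q,\theta)\big]-t(x).
\]

\begin{definition}[Incentive Compatibility]\label{def:ic}
A mechanism is \emph{incentive compatible} if for all $x,r\in(0,1)$ and all $\delta:\{0,1\}\to\{0,1\}$,
\begin{equation}\label{eq:ic}
U(x)\ \ge\ \E^r\big[\delta(A)\,G(x,Q,\theta)\big]-t(r).
\end{equation}
It is \emph{truthful} if \eqref{eq:ic} holds when $\delta$ is the identity.
\end{definition}

\begin{definition}[Individual Rationality]
A mechanism is \emph{individually rational} if $U(x)\ge\big(\E[G(x,Q,\theta)]\big)^+$ for all $x$.
\end{definition}

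The outside option reflects that a non-buyer can still act. It depends on the mechanism through $Q$. We write $R^\star$ for the highest revenue of an incentive compatible and individually rational mechanism.

\subsection{Characterizations}

\begin{definition}[Cutoff Rule]
A \emph{cutoff rule} assigns to each $(\theta,z)$ a distribution $\rho$ on $[0,1]$. Each buyer receives an independent, unobserved cutoff $C\sim\rho$, and is told to act if and only if his report satisfies $r<C$. The cutoff is \emph{common} if $\rho$ is always a point mass.
\end{definition}

Under a cutoff rule, the share who act is $Q(\rho,\theta)=\int L(c,\theta)\,\rho(dc)$. We call the signal $\ind\{C>r\}$ the \emph{alert} $r$, and we call
\[
M=G(C,Q,\theta)
\]
the \emph{margin}. In Example~\ref{ex:market} with a common cutoff, the margin is price minus the cost of the marginal firm.

\begin{proposition}[IC Characterization]\label{prop:ic}
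A cutoff rule admits incentive compatible fees if and only if
\begin{equation}\label{eq:sign}
\E\big[M\,\ind\{C>r\}\big]\ \ge\ 0\ \ge\ \E\big[M\,\ind\{C\le r\}\big]\qquad\text{for all }r\in(0,1).
\end{equation}
In that case, the highest incentive compatible and individually rational fees are
\begin{equation}\label{eq:fee}
t(r)=\E\big[M\,\ind\{C>r\}\big]-(\E M)^+\ \ge\ 0,
\end{equation}
and they yield revenue $\E[CM]-(\E M)^+$.
\end{proposition}

\begin{proof}See Appendix~\ref{app:ic}.\end{proof}

Obedience by type $r$ would require \eqref{eq:sign} only with $G(r,Q,\theta)$ in place of $M$, which is a weaker condition. The difference comes from double deviations: the least eager type can buy alert $r$ and never act, and the most eager type can buy it and always act. The proposition says that these are the only double deviations that matter.

\section{Optimal Mechanisms}\label{sec:opt}

\subsection{An Upper Bound}

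Let $\cP$ be the set of point masses on $[0,1]$ under (R), and the set of all distributions on $[0,1]$ under (S). If both conditions hold, either choice can be used. For $\lambda\in[0,1]$, define
\begin{equation}\label{eq:Pi}
\Pi_\lambda(\theta)=\max_{\rho\in\cP}\ \int(c-\lambda)\,G\big(c,Q(\rho,\theta),\theta\big)\,\rho(dc).
\end{equation}
Under (R) this is the inner maximum in \eqref{eq:intro}, with $m(c,\theta)=G(c,L(c,\theta),\theta)$.

Under (S), let $\bar H_\lambda$ be the concave envelope on $[0,1]$ of $H_\lambda(x)=(x-\lambda)v(x)$. Then \eqref{eq:Pi} is again a one-dimensional problem:
\[
\Pi_\lambda(\theta)=\max_{Q\in[0,1]}\big\{(Q-\lambda)\alpha(Q,\theta)+\bar H_\lambda(Q)\beta(Q,\theta)\big\}.
\]
Define the \emph{virtual payoff}
\[
\phi_\lambda(x,Q,\theta)=\begin{cases}G+(x-\lambda)G_x&\text{under (R),}\\ \alpha+\bar H_\lambda'(x)\,\beta&\text{under (S).}\end{cases}
\]
In both cases $\phi_\lambda$ is bounded and $\phi_\lambda/\ell$ is nonincreasing in $x$, for every $\lambda\in[0,1]$.

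\begin{lemma}[Reduction to Virtual Surplus]\label{lem:virtual}
Fix $\lambda\in[0,1]$.
\begin{enumerate}
\item In a truthful mechanism, $U$ extends to a Lipschitz function on $[0,1]$, and
\[
\int_0^1t(x)\,dx\le\int_0^1\E^x\big[A\,\phi_\lambda(x,Q,\theta)\big]dx-\lambda U(0)-(1-\lambda)U(1).
\]
\item For each $\theta$ and each $a:(0,1)\to[0,1]$, if $Q=\int_0^1a(x)\ell(x,\theta)\,dx$, then
\[
\int_0^1a(x)\,\phi_\lambda(x,Q,\theta)\,dx-\lambda G(0,Q,\theta)\le\Pi_\lambda(\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

Individual rationality gives $U(1)\ge0$ and $U(0)\ge\E[G(0,Q,\theta)]$. The two parts of the lemma then bound revenue by $\E[\Pi_\lambda(\theta)]$ for every $\lambda$. The weight $\lambda$ is the shadow cost of keeping the most eager buyers from acting on their own.

\subsection{Revenue Maximization}

The best of these bounds ignores obedience altogether. Our main result is that it is nevertheless attained.

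\begin{theorem}[Revenue Optimal Mechanism]\label{thm:main}
Under Assumptions~\ref{ass:order} and~\ref{ass:reg},
\[
R^\star=\min_{\lambda\in[0,1]}\E\big[\Pi_\lambda(\theta)\big].
\]
Let $\lambda$ be a minimizer.
\begin{enumerate}
\item There is an optimal mechanism that uses a cutoff rule and the fees \eqref{eq:fee}. In each state, the rule selects a maximizer in \eqref{eq:Pi}, possibly at random between two. It satisfies
\begin{equation}\label{eq:slack}
(C-\lambda)M\ge0\ \text{ almost surely},\qquad\lambda\,\E M=(\E M)^+.
\end{equation}
In particular, $\E M=0$ if $0<\lambda<1$.
\item No truthful and individually rational mechanism earns more than $R^\star$, even if buyers are compelled to follow their recommendations.
\item If (R) holds and $\phi_\lambda/\ell$ is strictly decreasing in $x$, then every optimal mechanism coincides almost everywhere with a common cutoff rule that selects maximizers in \eqref{eq:Pi}.
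\end{enumerate}
\end{theorem}

\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

We note three features of the solution.
\begin{enumerate}
\item \emph{The mechanism is a posted menu.} The seller offers alert $r$ at the price $t(r)$, and each buyer picks his own. By \eqref{eq:fee} and \eqref{eq:slack}, prices rise with $r$ below $\lambda$ and fall above it.

\item \emph{Information is degraded by coarsening.} Under (R), if the maximizer in \eqref{eq:Pi} is unique, every alert is a deterministic function of the state. Personalized noise, which is central in \citet{AP86}, is needed only for ironing. Common noise is needed only to mix between tied maximizers.

\item \emph{Information differs from a physical good only through $\lambda$.} Suppose that acting required a license from the seller. Participation would then require only $U\ge0$. The same proof with $\lambda=0$ shows that she would earn $\E[\Pi_0(\theta)]$, which under (R) is the ordinary monopoly profit $\E[\max_c c\,m(c,\theta)]$. A seller of information acts as that monopolist would after selling $\lambda$ units forward, where $\lambda$ is the position least favorable to her.
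\end{enumerate}

\section{Information and Competition}\label{sec:comp}

We now apply Theorem~\ref{thm:main} to the three examples, and then turn to finite markets.

\subsection{Prices and Output}

Consider Example~\ref{ex:market}. Suppose that (R) holds, that $P$ is strictly decreasing in $Q$, and that in each state some quantity $Q^c(\theta)\in[0,1]$ solves $P(Q,\theta)=\kappa(Q)$. This is the output under full disclosure.

\begin{proposition}[Impact of Market Power]\label{prop:market}
In the optimal mechanism of Theorem~\ref{thm:main}:
\begin{enumerate}
\item Price equals marginal cost on average: $\E[P(Q,\theta)]=\E[\kappa(Q)]$.
\item Output lies between $\lambda$ and $Q^c(\theta)$, and strictly so when these differ.
\item The sum of consumer surplus and firms' profits, net of fees, is at least as high as when no information is sold.
\item Every equilibrium of the posted menu yields the same output, price and revenue.
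\end{enumerate}
\end{proposition}

\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

A monopolist of information thus does not organize a cartel. She exercises her market power by dampening the industry's response to news, which creates a positive markup in booms and a negative one in slumps. Her revenue is the covariance between the markup and output. By the last part of the proposition, it does not rely on equilibrium selection.

For the linear case, let $P=\theta-bQ$ and $\kappa(x)=sx$, with $\theta\in[0,b+s]$. Then $m(c,\theta)=\theta-(b+s)c$, and for any distribution of $\theta$,
\[
\lambda=\frac{\E\theta}{b+s},\qquad Q=\frac{\lambda+Q^c(\theta)}2,\qquad M=\frac{\theta-\E\theta}2,\qquad R^\star=\frac{\Var\theta}{4(b+s)}.
\]
Full disclosure would raise total surplus by $\Var\theta/(2(b+s))$, and the optimal mechanism realizes three quarters of this gain. Fiercer competition, in the sense of a larger $b$, lowers revenue but leaves this fraction unchanged.

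\subsection{Coordination}

When actions are complements, the seller does not need any data to earn a profit.

\begin{corollary}[Selling Noise]\label{cor:noise}
Suppose that (R) holds and that there is a single state. Then $R^\star>0$ if and only if $m(c)<0<m(c')$ for some $c<c'$. In that case, an optimal menu offers one informative product, which reveals the outcome of a coin toss.
\end{corollary}

\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

In Example~\ref{ex:coord} with $m(0)\ge0\ge m(1)$, this condition implies that the adoption game has several equilibria. The seller randomizes between a boom and a bust, and charges buyers for learning which one she has started.

\subsection{Buyers' Prior Information}

For a single buyer with private beliefs about a binary state and two actions, \citet{BBS18} show that two experiments suffice. Their conclusion survives competition.

\begin{corollary}[Menu Size]\label{cor:menu}
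Under (R), if there are $k$ states, some optimal menu has at most $k$ informative products.
\end{corollary}

\begin{proof}See Appendix~\ref{app:comp}.\end{proof}

In Example~\ref{ex:signals}, we have $m(c,1)=2(1-c)^3$ and $m(c,0)=-2c^3$. By symmetry and convexity, $\lambda=1/2$. The optimal cutoffs are $5/8$ in state $1$ and $3/8$ in state $0$. The seller therefore offers complete information at the price $27/512$, and it is bought by the quarter of buyers whose beliefs are closest to $1/2$. If entry instead paid $2\theta-1$ regardless of rivals, she would serve half of the buyers. Competition makes the sale more exclusive.

\subsection{Number of Buyers}\label{sec:finite}

Now let there be $n$ buyers, with types that are independent given $\theta$ as before. Each buyer $i$ has $d\ge1$ rivals, and acting pays him $g(x_i,Q_i,\theta)$, where $Q_i$ is the share of his rivals who act. Let $W_{ij}=1/d$ if $j\ne i$ is a rival of $i$, and $W_{ij}=0$ otherwise. Let $J$ be the all-ones matrix, and let
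\[
\sigma=\|W-J/n\|
\]
be the operator norm. If everyone competes with everyone, then $d=n-1$ and $\sigma=1/(n-1)$. The parameter $\sigma$ is also small for sparse networks that are good expanders.

The seller has two new instruments, both of which are central in \citet{BDHN24}. Each recommendation may depend on the whole profile of reports. Also, if a buyer stays away, she may send his rivals any recommendations she likes in order to punish him. Incentive compatibility is as in Definition~\ref{def:ic}, with $Q_i$ in place of $Q$, and with the expectation also taken over the other buyers' types given $\theta$. Let $R_n$ be the supremum of revenue per buyer.

\begin{theorem}[Finite Markets]\label{thm:finite}
In addition to Assumptions~\ref{ass:order} and~\ref{ass:reg}, suppose that $G$ and $G_x$ are Lipschitz in $Q$, uniformly in $(x,\theta)$, and that $G(1,Q,\theta)\le0$ for all $(Q,\theta)$. There is a constant $K$, independent of $n$ and of the network, such that:
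\begin{enumerate}
\item A posted menu of alerts is exactly incentive compatible, is individually rational without any punishment, and earns at least $R^\star-K/\sqrt d$ per buyer.
\item $R_n\le R^\star+o(1)$ as $n\to\infty$ and $\sigma\to0$.
\item If $\ell$ is bounded away from zero and $G(\bar x,\cdot,\cdot)\le0$ for some $\bar x<1$, then $R_n\le R^\star+K(\sigma+1/\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{proof}See Appendix~\ref{app:finite}.\end{proof}

When everyone competes with everyone, the two new instruments together are thus worth $O(1/\sqrt n)$ per buyer under the conditions of part 3. Punishments fail because of a double deviation. Instead of staying away, an eager buyer can pose as a type who has no use for the information, pay almost nothing, and act anyway. The seller cannot punish this report without also reacting to the many buyers who make it honestly.

\section{Conclusions}

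In the large games studied here, the optimal sale of information reduces to a monopoly problem with a forward position. The optimal mechanism is a menu of nested alerts. It differs from the sale of a physical good through one multiplier, and in a competitive industry it distorts the response of output to news while leaving the average markup at zero.

Several questions remain open. We have not solved games with more than two actions or with multidimensional types, nor games that combine complementarities with an irregular distribution of types. In finite markets, we do not know the exact optimum or whether the rates in Theorem~\ref{thm:finite} are tight.

\appendix

\section{Proofs for Section~\ref{sec:ic}}\label{app:ic}

We first record the envelope formula. In a truthful mechanism,
\[
U(x)=\sup_r\big\{\E^r[A\,G(x,Q,\theta)]-t(r)\big\},
\]
and the supremum is attained at $r=x$. The functions in braces are continuously differentiable in $x$ with a common bound on their derivatives. Hence $U$ is Lipschitz, and
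\begin{equation}\label{eq:env}
U'(x)=\E^x\big[A\,G_x(x,Q,\theta)\big]\qquad\text{for almost every }x.
\end{equation}
In particular, the recommendation rule determines truthful fees up to a constant.

\begin{proof}[Proof of Proposition~\ref{prop:ic}]
For a constant $u$, let $t(r)=\E[M\ind\{C>r\}]-u$. Let $D(x)=G(x,Q,\theta)-M$. By Assumption~\ref{ass:order}, $D(x)\ge0$ when $x<C$ and $D(x)\le0$ when $x\ge C$. Therefore
\[
U(x)=\E[D(x)^+]+u.
\]
If type $x$ reports $r$, he receives $A=\ind\{C>r\}$. If he then uses $\delta$, he earns
\begin{equation}\label{eq:dev}
\E[\delta(A)D(x)]+u+(\delta(1)-1)\,\E[M\ind\{C>r\}]+\delta(0)\,\E[M\ind\{C\le r\}].
\end{equation}
The first two terms sum to at most $U(x)$. The last two vanish when $\delta$ is the identity. So these fees are truthful, and by \eqref{eq:env} all truthful fees have this form.

Under \eqref{eq:sign}, the last two terms of \eqref{eq:dev} are nonpositive for every $\delta$, so the mechanism is incentive compatible. Conversely, take $\delta\equiv0$ and let $x\to1$. Since $D(1)\le0$, we have $U(1)=u$, and \eqref{eq:ic} gives the first inequality in \eqref{eq:sign}. Next take $\delta\equiv1$ and let $x\to0$. Since $D(0)\ge0$, we have $U(0)=\E[D(0)]+u$, and \eqref{eq:ic} gives the second.

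For participation, $U(x)\ge0$ for all $x$ if and only if $u\ge0$. Also,
\[
U(x)-\E[G(x,Q,\theta)]=\E[(-D(x))^+]+u-\E M,
\]
which is nonnegative for all $x$ if and only if $u\ge\E M$. The highest fees thus have $u=(\E M)^+$. They equal $\E[M\ind\{C>r\}]$ if $\E M\le0$, and $-\E[M\ind\{C\le r\}]$ otherwise, so they are nonnegative by \eqref{eq:sign}. Integrating over $r$ gives the revenue.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:virtual}]
\emph{Part 1.} Integration by parts gives
\[
\int_0^1U(x)\,dx=\lambda U(0)+(1-\lambda)U(1)-\int_0^1(x-\lambda)U'(x)\,dx.
\]
Since $t(x)=\E^x[AG]-U(x)$, it follows from \eqref{eq:env} that
\[
\int_0^1t(x)\,dx=\int_0^1\E^x\big[A\,(G+(x-\lambda)G_x)\big]dx-\lambda U(0)-(1-\lambda)U(1).
\]
This proves the claim under (R).

Under (S), we have $G+(x-\lambda)G_x=\alpha+H_\lambda'(x)\beta$. Let $B(x)=\E^x[A\beta(Q,\theta)]$. Adding the truthfulness constraints of types $x$ and $x'$ gives $(v(x)-v(x'))(B(x)-B(x'))\ge0$, so $B$ is nonincreasing. The Lipschitz function $\bar H_\lambda-H_\lambda$ is nonnegative and vanishes at $0$ and $1$. Hence
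\[
\int_0^1B\,(\bar H_\lambda'-H_\lambda')\,dx=-\int_0^1(\bar H_\lambda-H_\lambda)\,dB\ge0,
\]
and the claim follows.

\emph{Part 2.} Let $c$ solve $L(c,\theta)=Q$. If $c\in\{0,1\}$, then $a=\ind\{x<c\}$ almost everywhere. Otherwise, write $\psi(x)=\phi_\lambda(x,Q,\theta)/\ell(x,\theta)$. Since $\int(\ind\{x<c\}-a)\ell\,dx=0$ and $\psi$ is nonincreasing,
\begin{equation}\label{eq:sort}
\int_0^c\phi_\lambda\,dx-\int_0^1a\,\phi_\lambda\,dx=\int_0^1\big(\ind\{x<c\}-a(x)\big)\big(\psi(x)-\psi(c)\big)\ell(x,\theta)\,dx\ge0.
\end{equation}
It remains to bound $\int_0^c\phi_\lambda\,dx-\lambda G(0,Q,\theta)$.

Under (R), $\phi_\lambda$ is the derivative of $(x-\lambda)G$ in $x$. So this expression equals $(c-\lambda)G(c,Q,\theta)$, which is at most $\Pi_\lambda(\theta)$.

Under (S), we have $c=Q$ and $\bar H_\lambda(0)=-\lambda v(0)$. So the expression equals $(Q-\lambda)\alpha(Q,\theta)+\bar H_\lambda(Q)\beta(Q,\theta)$. This is the objective in \eqref{eq:Pi} at a distribution $\rho$ with mean $Q$ and $\int H_\lambda\,d\rho=\bar H_\lambda(Q)$, so it too is at most $\Pi_\lambda(\theta)$.
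\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(\lambda)=\E[\Pi_\lambda(\theta)]$. This function is convex and Lipschitz, so it has a minimizer on $[0,1]$.

\emph{Step 1: upper bound.} Take a truthful and individually rational mechanism. Then $U(1)\ge0$ and $U(0)\ge\E[G(0,Q,\theta)]$. By Lemma~\ref{lem:virtual}, for every $\lambda$ its revenue is at most
\[
\E\Big[\int_0^1a(x,\theta,z)\,\phi_\lambda(x,Q,\theta)\,dx-\lambda G(0,Q,\theta)\Big]\le\Phi(\lambda).
\]
From now on, $\lambda$ is a minimizer of $\Phi$.

\emph{Step 2: choosing the cutoffs.} The set $\cP$ is compact in the weak topology. The objective in \eqref{eq:Pi} is affine in $\lambda$, with slope $-\bar M(\rho,\theta)$, where
\[
\bar M(\rho,\theta)=\int G(c,Q(\rho,\theta),\theta)\,\rho(dc).
\]
Its slope and intercept are bounded, continuous in $\rho$ and measurable in $\theta$. Among the maximizers in \eqref{eq:Pi}, let $\rho^-(\theta)$ minimize $\bar M$ and let $\rho^+(\theta)$ maximize it. These can be chosen measurably, by two applications of the measurable maximum theorem \citep[Theorem 18.19]{AB06}.

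By Danskin's formula for a maximum of affine functions, the right derivative of $\Pi_\lambda(\theta)$ in $\lambda$ is $-\bar M(\rho^-,\theta)$ and the left derivative is $-\bar M(\rho^+,\theta)$. By bounded convergence and the optimality of $\lambda$,
\[
\E[\bar M(\rho^-,\theta)]\le0\ \text{ if }\lambda<1,\qquad\E[\bar M(\rho^+,\theta)]\ge0\ \text{ if }\lambda>0.
\]
If $\lambda=0$, use $\rho^-$. If $\lambda=1$, use $\rho^+$. Otherwise, use the seed to mix between them so that $\E M=0$. In every case,
\begin{equation}\label{eq:mean}
\E M\le0\ \text{ if }\lambda<1,\qquad\E M\ge0\ \text{ if }\lambda>0,
\end{equation}
and hence $\lambda\,\E M=(\E M)^+$.

Under (S) we make one adjustment. If $\beta(Q,\theta)=0$ at the selected $\rho$, we replace $\rho$ by the point mass at its mean. This changes neither $Q$, nor $\bar M$, nor the objective.

\emph{Step 3: the sign of the margin.} We show that $(C-\lambda)M\ge0$ almost surely. The point mass at $\lambda$ earns zero in \eqref{eq:Pi}, so the claim holds whenever the selected $\rho$ is a point mass. This leaves case (S) with $\beta(Q,\theta)>0$, where $G(\cdot,Q,\theta)$ is strictly decreasing and $Q$ is the mean of $\rho$.

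Suppose that $\rho$ puts mass on both sides of $\lambda$. Then there is a nonzero measure $\rho'\le\rho$ with no mass at $\lambda$ and $\int(c-\lambda)\,d\rho'=0$. Moving $\rho'$ to the point $\lambda$ leaves $Q$ unchanged, and changes the objective by
\[
-\int(c-\lambda)\big(G(c,Q,\theta)-G(\lambda,Q,\theta)\big)\,\rho'(dc)>0.
\]
This contradicts optimality. So $\rho$ is supported on $[\lambda,1]$ or on $[0,\lambda]$.

In the first case, suppose that $\{c>\lambda:G(c,Q,\theta)<0\}$ has positive mass, and move this mass to $\lambda$. This removes strictly negative terms from the objective. It also lowers $Q$, which weakly raises $G$ and hence every remaining term. This again contradicts optimality.

In the second case, move any mass on $\{c<\lambda:G(c,Q,\theta)>0\}$ to $\lambda$. This removes strictly negative terms and raises $Q$. That weakly lowers $G$, and so weakly raises every remaining term, because $c\le\lambda$. Hence this set has no mass either, and the claim follows.

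\emph{Step 4: implementation.} Fix $r\in(0,1)$. If $r\ge\lambda$, then $M\ge0$ on $\{C>r\}$ by Step 3, so $\E[M\ind\{C>r\}]\ge0$. Since $\lambda<1$, \eqref{eq:mean} gives
\[
\E[M\ind\{C\le r\}]=\E M-\E[M\ind\{C>r\}]\le0.
\]
If $r<\lambda$, then $M\le0$ on $\{C\le r\}$, so $\E[M\ind\{C\le r\}]\le0$. Since $\lambda>0$, \eqref{eq:mean} gives $\E[M\ind\{C>r\}]\ge0$. Thus \eqref{eq:sign} holds. By Proposition~\ref{prop:ic}, the fees \eqref{eq:fee} are incentive compatible and individually rational, and they earn
\[
\E[CM]-(\E M)^+=\E[(C-\lambda)M]=\Phi(\lambda).
\]
With Step 1, this proves the formula for $R^\star$ and parts 1 and 2.

\emph{Step 5: uniqueness.} In any optimal mechanism, the bound in Step 1 is tight. So part 2 of Lemma~\ref{lem:virtual} holds with equality for almost every $(\theta,z)$. If $\psi$ is strictly decreasing, equality in \eqref{eq:sort} forces $a=\ind\{x<c\}$ almost everywhere, and $c$ must then be a maximizer in \eqref{eq:Pi}.
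\end{proof}

\section{Proofs for Section~\ref{sec:comp}}

\subsection{Applications}\label{app:comp}

\begin{proof}[Proof of Proposition~\ref{prop:market}]
Here $Q=C$ and $M=m(C,\theta)$, where $m(c,\theta)=P(c,\theta)-\kappa(c)$ is strictly decreasing in $c$ and vanishes at $Q^c(\theta)$.

\emph{Part 1.} We need $\E M=0$, which holds if $0<\lambda<1$. If $\lambda=0$, then $M\ge0$ on $\{C>0\}$ by \eqref{eq:slack}, and $M=m(0,\theta)\ge0$ on $\{C=0\}$. Since $\E M\le0$, we get $\E M=0$. The case $\lambda=1$ is symmetric.

\emph{Part 2.} The function $(c-\lambda)m(c,\theta)$ is positive strictly between $\lambda$ and $Q^c(\theta)$, zero at these two points, and negative elsewhere.

\emph{Part 3.} Total surplus $S(Q,\theta)=\int_0^Qm(c,\theta)\,dc$ is concave in $Q$. Without the seller, output is a constant $Q_0$. By concavity and part 1,
\[
\E[S(Q,\theta)-S(Q_0,\theta)]\ge\E[(Q-Q_0)M]=\E[CM]=R^\star.
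\]

\emph{Part 4.} Hold the menu fixed, including the random variable $C$ that defines the alerts. An equilibrium assigns to each type an alert, or none, and a rule for acting on it, both optimal given the induced price. The mechanism's outcome is one equilibrium. Take any two, with probabilities of acting $a$ and $a'$, outputs $Q$ and $Q'$, and prices $p$ and $p'$, all functions of $(\theta,z)$.

Adding type $x$'s two optimality conditions gives $\E[(p-p')(a(x)-a'(x))]\ge0$. Integrating over $x$ gives $\E[(p-p')(Q-Q')]\ge0$. Since demand is strictly decreasing, $Q=Q'$ and $p=p'$ almost surely.

Each type therefore has the same utility $U(x)$ in both equilibria. This utility is a convex function of cost, and minus the probability of acting under any optimal plan is a subgradient. Hence $\E[a(x)]=\E[a'(x)]$ for almost every $x$. Revenue equals $\E[pQ]-\int\kappa(x)\E[a(x)]\,dx-\int U(x)\,dx$, so it is also the same.
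\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:menu}]
In Step 2 of the proof of Theorem~\ref{thm:main}, no mixing is needed if $\lambda\in\{0,1\}$. Otherwise, switch from $\rho^-$ to $\rho^+$ one state at a time. The mean margin passes from a nonpositive to a nonnegative value, so it can be set to zero by randomizing in at most one state. The common cutoff then takes at most $k+1$ values. The alert $\ind\{C>r\}$ is constant unless $r$ lies in one of the at most $k$ gaps between these values, and it is the same signal throughout each gap.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Suppose that $m(c)<0<m(c')$ with $c<c'$. Every $\lambda$ satisfies $\lambda<c'$ or $\lambda>c$, so $\Pi_\lambda>0$ for all $\lambda$, and $R^\star>0$. If there is no such pair, let $\lambda$ be the supremum of $\{c:m(c)>0\}$, or $0$ if this set is empty. Then $m\ge0$ below $\lambda$ and $m\le0$ above it, so $\Pi_\lambda=0$.

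When $R^\star>0$, Corollary~\ref{cor:menu} gives an optimal menu with at most one informative product. A constant cutoff has $t(r)\le0$ in \eqref{eq:fee}, so the cutoff must be random.
\end{proof}

\subsection{Finite Markets}\label{app:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Throughout, $K$ denotes a constant that does not depend on $n$, on the network, or on the parameters $\varepsilon$ and $\tau$ introduced below. It may change from line to line.

\emph{Part 1.} Let $G^d(x,Q,\theta)=\E[G(x,N/d,\theta)]$, where $N$ is binomial with parameters $(d,Q)$. Averaging over the second argument preserves Assumption~\ref{ass:order} and condition (R). It also preserves (S), because $N$ is stochastically increasing in $Q$. Apply Theorem~\ref{thm:main} to $G^d$, and offer the resulting menu to the $n$ buyers.

Given $(\theta,z)$, a buyer's rivals act independently with probability $Q(\rho,\theta)$, whatever his own type, cutoff, report or participation decision. His payoff from any strategy is therefore exactly its payoff in the continuum model with $G^d$. So the menu is incentive compatible and individually rational. Since $|G^d-G|\le K\,\E|N/d-Q|\le K/\sqrt d$, the values of \eqref{eq:Pi} for $G^d$ and for $G$ differ by at most $K/\sqrt d$.

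\emph{Parts 2 and 3.} Fix an incentive compatible and individually rational mechanism, a minimizer $\lambda$ of $\Phi$, and numbers $\varepsilon,\tau\in(0,1)$. A non-buyer can secure zero under any punishment, so $U_i\ge0$ for every $i$.

Let $\E_i^r$ be the expectation when $i$ reports $r$. Let $\hE$ be the expectation under the joint law of the state, the types and the recommendations when everyone is truthful. With $w_i=1/\ell(x_i,\theta)$, we have $\int_0^1\E_i^r[Y]\,dr=\hE[w_iY]$ for any bounded function $Y$ of the state, the reports and the recommendations. Define
\[
\omega=\hE\big[w_i\ind\{w_i>1/\tau\}\big]=\E\int_0^1\ind\{\ell(x,\theta)<\tau\}\,dx,\qquad\zeta=\omega+\frac{\sigma+n^{-1/2}}{\tau}.
\]
Since $\ell>0$, we have $\omega\to0$ as $\tau\to0$.

Let $Q=\frac1n\sum_jA_j$. The vector with entries $Q_i-Q$ is $(W-J/n)A$, so $\frac1n\sum_i|Q_i-Q|\le\sigma$. Splitting according to whether $w_i\le1/\tau$ gives
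\begin{equation}\label{eq:mix}
\frac1n\sum_i\hE\big[w_i|Q_i-Q|\big]\le\omega+\sigma/\tau\le\zeta.
\end{equation}

The proof of part 1 of Lemma~\ref{lem:virtual} applies to each buyer without change. Write $\psi=\phi_\lambda/\ell$. Using \eqref{eq:mix} and the fact that $\phi_\lambda$ is Lipschitz in $Q$, revenue per buyer is at most
\begin{equation}\label{eq:fin}
\hE\Big[\frac1n\sum_iA_i\,\psi(x_i,Q,\theta)\Big]-\frac\lambda n\sum_iU_i(0)+K\zeta.
\end{equation}

\emph{Step 1: the virtual surplus.} Let $K_0$ bound $|\phi_\lambda|$, and let $\psi^\tau$ be $\psi$ truncated at $\pm K_0/\tau$. Then $\psi^\tau$ is nonincreasing in $x$, and $|\psi-\psi^\tau|\le(K_0/\ell)\ind\{\ell<\tau\}$. Replacing $\psi$ by $\psi^\tau$ in \eqref{eq:fin} therefore costs at most $K_0\omega$.

Given $\theta$, the variables $y_i=L(x_i,\theta)$ are independent and uniform. Let $D_n$ be the largest distance between their empirical c.d.f.\ and the uniform one. The Dvoretzky--Kiefer--Wolfowitz inequality $\Pr[D_n>s]\le2e^{-2ns^2}$ \citep{Ma90} gives $\hE[D_n]\le K/\sqrt n$.

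For the realized $(Q,\theta)$, let $\chi(y)$ be the value of $\psi^\tau$ at the type $x$ with $L(x,\theta)=y$, and extend $\chi$ by $\chi(0+)$ for $y\le0$. Exactly $nQ$ buyers act, and the $j$th smallest of the $y_i$ is at least $j/n-D_n$. Since $\chi$ is nonincreasing,
\[
\frac1n\sum_iA_i\,\chi(y_i)\le\int_0^Q\chi(y-D_n)\,dy\le\int_0^Q\chi(y)\,dy+\frac{2K_0D_n}\tau.
\]
The last integral equals $\int_0^c\psi^\tau\ell\,dx$, where $L(c,\theta)=Q$. Undoing the truncation costs at most $K_0\omega$ in expectation. Part 2 of Lemma~\ref{lem:virtual}, with $a=\ind\{x<c\}$, now gives
\begin{equation}\label{eq:fin1}
\hE\Big[\frac1n\sum_iA_i\,\psi(x_i,Q,\theta)\Big]\le R^\star+\lambda\,\hE[G(0,Q,\theta)]+K\zeta.
\end{equation}

\emph{Step 2: the rent of the most eager type.} Let $\eta=\sup_{Q,\theta}G(1-\varepsilon,Q,\theta)^+$. Since $G(1,\cdot,\cdot)\le0$ and $G_x$ is bounded, $\eta\le K\varepsilon$. A type $r>1-\varepsilon$ has gross payoff at most $\eta$ and nonnegative utility, so $t_i(r)\le\eta$.

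Any type can report such an $r$ and always act. Averaging this constraint over $r\in(1-\varepsilon,1)$, and letting the deviating type tend to $0$, we obtain
\[
U_i(0)\ge\hE\big[h_i\,G(0,Q_i,\theta)\big]-\eta,\qquad h_i=\frac{w_i\,\ind\{x_i>1-\varepsilon\}}\varepsilon.
\]
By \eqref{eq:mix}, replacing $Q_i$ by $Q$ costs at most $K\zeta/\varepsilon$ on average over $i$.

Given $\theta$, the $h_i$ are independent with mean $1$. The part of $h_i$ on $\{w_i\le1/\tau\}$ is bounded by $1/(\tau\varepsilon)$, and the remainder has expectation at most $\omega/\varepsilon$. Hence
\[
\hE\Big|\frac1n\sum_ih_i-1\Big|\le\frac{2\omega}\varepsilon+\frac1{\tau\varepsilon\sqrt n}\le\frac{2\zeta}\varepsilon.
\]
Because $G(0,Q,\theta)$ is bounded and does not depend on $i$, it follows that
\begin{equation}\label{eq:fin2}
\frac1n\sum_iU_i(0)\ge\hE[G(0,Q,\theta)]-\eta-K\zeta/\varepsilon.
\end{equation}

\emph{Step 3: conclusion.} Combining \eqref{eq:fin}, \eqref{eq:fin1} and \eqref{eq:fin2} gives
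\[
R_n\le R^\star+\eta+K\zeta/\varepsilon.
\]
For part 2, let $n\to\infty$ and $\sigma\to0$, then $\tau\to0$, and then $\varepsilon\to0$. For part 3, fix $\tau$ below the lower bound on $\ell$ and fix $\varepsilon<1-\bar x$. Then $\omega=\eta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Admati and Pfleiderer(1986)]{AP86}
Admati, A.~R. and Pfleiderer, P. (1986). A monopolistic market for information. \emph{Journal of Economic Theory}, 39:400--438.

\bibitem[Aliprantis and Border(2006)]{AB06}
Aliprantis, C.~D. and Border, K.~C. (2006). \emph{Infinite Dimensional Analysis}. Springer, third edition.

\bibitem[Allaz and Vila(1993)]{AV93}
Allaz, B. and Vila, J.-L. (1993). Cournot competition, forward markets and efficiency. \emph{Journal of Economic Theory}, 59:1--16.

\bibitem[Al-Najjar and Smorodinsky(2000)]{AS00}
Al-Najjar, N.~I. and Smorodinsky, R. (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory}, 92:318--342.

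\bibitem[Bergemann et~al.(2018)]{BBS18}
Bergemann, D., Bonatti, A., and Smolin, A. (2018). The design and price of information. \emph{American Economic Review}, 108:1--48.

\bibitem[Bimpikis et~al.(2019)]{BCT19}
Bimpikis, K., Crapis, D., and Tahbaz-Salehi, A. (2019). Information sale and competition. \emph{Management Science}, 65:2646--2664.

\bibitem[Bonatti et~al.(2024)]{BDHN24}
Bonatti, A., Dahleh, M., Horel, T., and Nouripour, A. (2024). Selling information in competitive environments. \emph{Journal of Economic Theory}, 216. arXiv:2202.08780.

\bibitem[Bonatti et~al.(2026)]{BDH26}
Bonatti, A., Dahleh, M., and Horel, T. (2026). Information design with elicitation and strategic coordination. arXiv:2302.12223, version of June 2026.

\bibitem[Bulow and Roberts(1989)]{BR89}
Bulow, J. and Roberts, J. (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97:1060--1090.

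\bibitem[Cai and Velegkas(2021)]{CV21}
Cai, Y. and Velegkas, G. (2021). How to sell information optimally: An algorithmic study. In \emph{Innovations in Theoretical Computer Science}. arXiv:2011.14570.

\bibitem[Es\H{o} and Szentes(2007)]{ES07}
Es\H{o}, P. and Szentes, B. (2007). The price of advice. \emph{RAND Journal of Economics}, 38:863--880.

\bibitem[Jullien(2000)]{J00}
Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory}, 93:1--47.

\bibitem[Kastl et~al.(2018)]{KPP18}
Kastl, J., Pagnozzi, M., and Piccolo, S. (2018). Selling information to competitive firms. \emph{RAND Journal of Economics}, 49:254--282.

\bibitem[Liu et~al.(2021)]{LSX21}
Liu, S., Shen, W., and Xu, H. (2021). Optimal pricing of information. In \emph{ACM Conference on Economics and Computation}.

\bibitem[Loertscher and Wasser(2019)]{LW19}
Loertscher, S. and Wasser, C. (2019). Optimal structure and dissolution of partnerships. \emph{Theoretical Economics}, 14:1063--1114.

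\bibitem[Mailath and Postlewaite(1990)]{MP90}
Mailath, G.~J. and Postlewaite, A. (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 57:351--367.

\bibitem[Massart(1990)]{Ma90}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability}, 18:1269--1283.

\bibitem[Myerson(1981)]{M81}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.

\bibitem[Myerson(1982)]{M82}
Myerson, R.~B. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics}, 10:67--81.

\bibitem[Ravindranath et~al.(2023)]{RJP23}
Ravindranath, S.~S., Jiang, Y., and Parkes, D.~C. (2023). Data market design through deep learning. In \emph{Advances in Neural Information Processing Systems}. arXiv:2310.20096.

\bibitem[Rodr\'iguez Olivera(2024)]{RO24}
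Rodr\'iguez Olivera, R. (2024). Strategic incentives and the optimal sale of information. \emph{American Economic Journal: Microeconomics}, 16.

\bibitem[Yang(2022)]{Y22}
Yang, K.~H. (2022). Selling consumer data for profit: Optimal market-segmentation design and its consequences. \emph{American Economic Review}, 112:1364--1393.

\end{thebibliography}

\end{document}
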